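\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Constructing Hyperelliptic Curves over $\Q(T)$ with High Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\ge 2$ we construct a hyperelliptic curve of genus $g$ over $\Q(T)$ whose Jacobian has no constant part and has rank at least $4g+8$. For infinitely many $g$ the bound rises to $4g+36$, and to $4g+60$ for the non-constant part of the Jacobian of a bielliptic curve. The best earlier bound in the literature for infinitely many genera is $4g+15$. We also show that $4g+6$ general rational numbers are the abscissae of independent points on a curve of genus $g$ over $\Q(T)$. In genus one this replaces the six squares of Arms, Lozano-Robledo and Miller by ten general numbers. Independence is proved by degeneration, with no height computations.
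\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a curve of genus $g\ge 1$ over $\Q(T)$ with equation
\begin{equation}
y^2\ =\ F(x,T),
\end{equation}
where $F$ is squarefree of degree $2g+1$ or $2g+2$ in $x$. By the rank of $\X$ we mean the rank of $J(\Q(T))$, where $J$ is the Jacobian. We say that $\X$ has \emph{no constant part} if the $\C(T)/\C$-trace of $J$ is zero. In that case specialization is injective on $J(\Q(T))$ for all but finitely many $t\in\Q$, by a theorem of Silverman \cite{Si}.

Arms, Lozano-Robledo and Miller \cite{ALM} found elliptic curves of rank exactly $6$ with $F$ quadratic in $T$. Their points have constant abscissae, which may be any six general squares. Hammonds, Kim, Logsdon, Lozano-Robledo and Miller \cite{HKLLM} carried the construction to genus $g$, obtaining rank $4g+2$ under a form of Nagao's conjecture. Chen, Im, Miller and Pradhan \cite{CIMP} obtain exact ranks up to $4g+4$ unconditionally.

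Other methods give larger lower bounds. Elkies \cite{El} has reached rank $18$ in genus one. Building on a construction of Mestre \cite{Mes1}, Shioda \cite{Sh} found infinitely many curves over $\Q$ of rank at least $4g+7$ for each $g\ge2$. Shioda and Terasoma \cite{ST} reached $4g+5$ with simple Jacobians. Suresh \cite{Su} composed Mestre's polynomial with Chebyshev polynomials. Over $\Q$, and apart from a few small genera, he obtained $4g+8$ for $g\equiv1\bmod3$, $4g+11$ for odd $g$, and $4g+15$ for $g\equiv 2\bmod 3$. His last family has $8g+32$ rational points. These are the best bounds we know of in the literature for large $g$. Special constructions do better in a few small genera; see the survey in \cite[\S1]{Su}.

Our method starts from Mestre's. He truncates the square root of a polynomial $p$ of degree $2d+2$, and obtains a polynomial $f$ of degree $d$ whose values at the roots of $p$ are squares. Like Shioda and Suresh, we substitute into $f$ a rational function $h$ with many completely split fibers. We make three changes.
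\begin{enumerate}
\item We take the next convergent in the continued fraction of $\sqrt p$. This removes the linear relation among Mestre's points.
\item We use functions $h$ of degree up to $16$, coming from dihedral subgroups of $\mathrm{PGL}_2(\Q)$ and from isogenies of elliptic curves.
\item For an isogeny the split fibers cannot be moved along a rational curve. We keep them fixed, and move instead the point at which $\sqrt p$ is expanded.
\end{enumerate}

The main cases of Theorems \ref{thm:dih} and \ref{thm:isog} are listed below.
\[
\begin{array}{llll}
\text{genus} & & \text{rank at least}\quad & \text{$\Q(T)$-points, at least}\\ \hline
\text{any } g & g\ge 2 & 4g+8 & 8g+16\\
g\equiv 1 \bmod 2 & g\ge 5 & 4g+12 & 8g+24\\
g\equiv 2 \bmod 3 & g\ge 8 & 4g+16 & 8g+32\\
g\equiv 3 \bmod 4 & g\ge 11 & 4g+20 & 8g+40\\
g\equiv 5 \bmod 6 & g\ge 17 & 4g+28 & 8g+56\\
g\equiv 15 \bmod 16\quad & g\ge 31\quad & 4g+36 & 8g+72\\
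g\equiv 1 \bmod 32 & g\ge 65 & 4g+60 & 8g+120
\end{array}
\]
The curves in the first six rows are hyperelliptic and have no constant part. Those in the last row are double covers of a constant elliptic curve, whose rank is not counted. Theorem \ref{thm:absc} treats prescribed constant abscissae, which is the setting of \cite{ALM}.

Our ranks are lower bounds. We do not improve Elkies's bound in genus one, and we have not been able to increase the coefficient $4$. In \S\ref{sec:limit} we show that $16$ is the largest degree our method can use.

\section{Constructing the Curves}

\subsection{Idea of the Construction}

Fix $d\ge3$ and put $n=d+1$. Given $\bx=(x_1,\dots,x_{2n})$ over a field of characteristic zero, let $p(x)=\prod_i(x-x_i)$. Expand at infinity:
\begin{equation}
\sqrt{p(x)}\ =\ G_0(x)+c_1x^{-1}+c_2x^{-2}+\cdots,
\end{equation}
with $G_0$ monic of degree $n$. Mestre's polynomial is $G_0^2-p$. We assume $c_1\ne0$ and set
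\begin{equation}\label{eq:def}
x_0=\frac{c_2}{c_1},\qquad G=(x-x_0)G_0+c_1,\qquad f_\bx=G^2-(x-x_0)^2p.
\end{equation}
Then $G-(x-x_0)\sqrt p=O(x^{-2})$, and therefore
\begin{equation}\label{eq:sq}
\deg f_\bx\le d,\qquad f_\bx(x_i)=G(x_i)^2\quad(1\le i\le 2n).
\end{equation}
The coefficients of $f_\bx$ lie in $\Q[x_1,\dots,x_{2n},1/c_1]$.

There is a converse. Suppose that $G$ is monic of degree $n+1$, that $G(x_0)\neq0$, and that $G^2-(x-x_0)^2p$ has degree at most $d$. Then $G-(x-x_0)\sqrt p=O(x^{-2})$, which forces $c_1=G(x_0)$ and \eqref{eq:def}. In particular, for $\lambda\ne0$,
\begin{equation}\label{eq:aff}
f_{\lambda\bx+\mu}(\lambda x+\mu)\ =\ \lambda^{2n+2}f_\bx(x).
\end{equation}

Now take $h,w\in\C(u)$, with $h$ of degree $k\ge1$ and $w\ne0$. Assume that $d$ is even or that all poles of $h$ are double. Our curves are
\begin{equation}\label{eq:curve}
y^2\ =\ w(u)\,f_\bx(h(u)).
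\end{equation}
Let $\Sigma\subset\PP^1(\C)$ be a finite set containing $\infty$, $h(\infty)$, the critical values of $h$, and the images under $h$ of the zeros and poles of $w$. Call $\bx$ \emph{admissible} if its entries are distinct and outside $\Sigma$, and $c_1\neq0$. Call it \emph{smooth} if in addition $f_\bx$ has $d$ distinct roots, all outside $\Sigma$.

For smooth $\bx$, the branch points of \eqref{eq:curve} are the $kd$ preimages of the roots of $f_\bx$, together with the points where $w$ has odd order. Each $b$ with $h(b)=x_i$ gives a point and a divisor class
\begin{equation}
P_b=\big(b,\sqrt{w(b)}\,G(x_i)\big),\qquad D_b=[P_b-\overline{P}_b],
\end{equation}
where the bar denotes $y\mapsto-y$. There are $2k(d+1)$ such $b$. We must make the $D_b$ rational over $\Q(T)$ and show that they are independent.

\subsection{Two Properties of $f_\bx$}

\begin{lem}\label{lem:onto}
Every non-zero $f\in\C[x]$ of degree at most $d$ equals $f_\bx$ for some admissible $\bx\in\C^{2n}$.
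\end{lem}

\begin{proof}
Choose $x_0$ with $f(x_0)\ne0$, and $L$ of degree at most one with $L^2\equiv f\bmod(x-x_0)^2$. For $\lambda\in\C$ put
\[
G=L+(x-x_0)^2(x^{n-1}+\lambda),\qquad p=\frac{G^2-f}{(x-x_0)^2}.
\]
Then $p$ is monic of degree $2n$ and $G(x_0)\ne0$. It remains to show that for general $\lambda$ the roots of $p$ are simple and avoid $\Sigma$.

The value $p(x_0)$ is a non-constant function of $\lambda$, so it is non-zero in general. On the normalization of the possibly reducible curve $y^2=f$ we have
\[
p=(x-x_0)^2(\psi+\lambda)(\overline\psi+\lambda),\qquad
\psi=x^{n-1}+\frac{L-y}{(x-x_0)^2}.
\]
The function $\psi$ is non-constant on each component. A general fiber of $\psi$ is therefore reduced, and avoids the points with $y=0$ or $x\in\Sigma\cup\{x_0\}$. At each point of such a fiber $x$ is a local coordinate and $\psi\ne\overline\psi$. The claim follows.
\end{proof}

\begin{lem}\label{lem:limit}
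For $\bx=(1,0,\dots,0)$ we have $c_1\ne0$, and $f_\bx$ has $d$ distinct non-zero roots.
\end{lem}

\begin{proof}
Here $\sqrt p=x^n(1-1/x)^{1/2}$. With $s=4^{-n}\binom{2n}{n}$, the binomial series gives
\[
G_0(0)=-\frac{s}{2n-1},\qquad G_0(1)=s,\qquad c_1=-\frac{s}{2n+2},\qquad x_0=\frac{2n+1}{2n+4}.
\]
Hence
\[
G(0)=\frac{6s}{(2n-1)(2n+2)(2n+4)},\qquad G(1)=\frac{(4n+2)s}{(2n+2)(2n+4)},\qquad G(x_0)=c_1.
\]
None of these vanish. Thus $f_\bx(0)\ne0$, and $G^2$ is coprime to $(x-x_0)^2p$. By the Mason--Stothers theorem, two coprime polynomials of degree $2n+2$ and their difference have at least $2n+3$ distinct roots between them. Since $G^2$ has at most $n+1$ and $(x-x_0)^2p$ has three, $f_\bx$ has at least $n-1=d$.
\end{proof}

\subsection{Determining the Function $h$}\label{sec:fam}

We define two families. Each depends on $T$ and on a point $v$ of a smooth irreducible variety $V$ with $V(\Q)$ Zariski dense.

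\medskip
\noindent\emph{Family I.} Let $k\in\{2,4,6,8,12\}$. Let $\Gamma\subset\mathrm{PGL}_2(\Q)$ be generated by $u\mapsto-u$ and by the map sending $u$ to
\[
u,\qquad -\frac1u,\qquad \frac{u-3}{u+1},\qquad \frac{u-1}{u+1},\qquad \frac{3u-3}{u+3},
\]
respectively. These five maps have orders $1,2,3,4,6$, and conjugation by $u\mapsto-u$ inverts them. Thus $\Gamma$ has order $k$. (The group of order $12$ was used in genus two by Keller and Kulesz \cite{KK}.) The stabilizer of $\infty$ is $\{u\mapsto\pm u\}$, so
\begin{equation}
h(u)\ =\ \sum_{\gamma\in\Gamma}\gamma(u)^2
\end{equation}
has $k/2$ poles, all double. It has degree $k$, and its fibers are the orbits of $\Gamma$.

Let $V$ consist of the tuples $(u_2,\dots,u_{2n})$ for which the $h(u_i)$ are distinct and outside $\Sigma$. Take $w=1$ and
\begin{equation}
\bx\ =\ \big(h(T),h(u_2),\dots,h(u_{2n})\big).
\end{equation}
The abscissae $b$ are the $\gamma(T)$ and the $\gamma(u_i)$.

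\medskip
\noindent\emph{Family II.} Let $d$ be even and $k\in\{1,\dots,10,12,16\}$. There is an elliptic curve $E/\Q$ of positive rank with a subgroup $A\subset E(\Q)$ of order $k$; see \cite{AM,Du}. Let $u$ be a Weierstrass abscissa on $E$, and let $\phi:E\to E'=E/A$ be the quotient isogeny. Choose a coordinate $x$ on $E'/\{\pm1\}$, defined over $\Q$, for which the four branch values are finite. Then $E'$ is $z^2=e(x)$ with $e$ a quartic.

The relation $x\circ\phi=h(u)$ defines $h\in\Q(u)$ of degree $k$. (Mestre \cite{Mes2} used such functions to construct Jacobians with real multiplication.) The critical values of $h$ are roots of $e$, and its ramification indices are at most $2$. Moreover $\Q(E)=\Q\big(u,\sqrt{e(h(u))}\big)$. So $e(h(u))$ has odd order at exactly four points, namely the unramified preimages of the roots of $e$.

Take $w=1$ or $w=e(h(u))$, and in both cases include the roots of $e$ in $\Sigma$. Let $V$ consist of the $(Q_1,\dots,Q_{2n})\in E^{2n}$ for which the values $a_i=x(\phi(Q_i))$ are distinct and outside $\Sigma$. The curve is
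\begin{equation}\label{eq:II}
y^2=w(u)\,f_\bx\!\left(\frac1{h(u)-T}\right),\qquad
\bx=\left(\frac1{a_1-T},\dots,\frac1{a_{2n}-T}\right).
\end{equation}
This is \eqref{eq:curve} with $h$ replaced by $1/(h-T)$, and $\Sigma$ replaced by its image under $x\mapsto1/(x-T)$ together with $\infty$. The abscissae $b$ are the constants $u(Q_i+a)$ with $a\in A$. For $w=e(h(u))$ we take $\sqrt{w(b)}=z(\phi(Q_i))$.

\medskip
In either family, write $\X_v$ for the curve obtained by fixing $v$. If $v\in V(\Q)$, then $\X_v$ and all the $P_b$ are defined over $\Q(T)$.

\section{Ruling Out Linear Dependencies}

With Mestre's polynomial and $w=1$, the function $(y-G_0(h))/(y+G_0(h))$ gives the relation $\sum D_b=0$. For $f_\bx$ the corresponding function also has zeros and poles above $x_0$. We show that no relation survives, by producing a node near which only one of the abscissae lies.

\begin{lem}\label{lem:node}
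Fix $h,w,\Sigma$ as in \eqref{eq:curve}, an index $i$, and an integer $\ell\ge5$. There is a smooth $\bx$ over $K=\C((\pi))$ with the following property. If $\sum m_bD_b=0$ with $m_b\in\Z$, then $\ell\mid 4m_b$ for every $b$ above $x_i$.
\end{lem}

\begin{proof}
Write $\nu$ for the valuation of $K$. Choose $\tau\in\C^*$ so that, with $r=x^{n-3}+\tau$, the polynomial $p_0=x^{2n}-r$ is squarefree. Let $\theta$ be a root of $p_0$; then $r(\theta)\ne0$. Put
\begin{gather*}
x_0=\theta+\pi^2,\qquad c=\pi^{\ell-1},\\
G=(x-x_0)x^n+c,\qquad p=p_0+2c(x+x_0)x^{n-2}.
\end{gather*}
Let $\bx$ list the roots of $p$, ordered so that $x_i\equiv\theta\bmod c$. Expanding $G^2-(x-x_0)^2p$ gives a polynomial of degree $d$, so
\[
f_\bx\ =\ (x-x_0)^2r+2cx_0^2(x-x_0)x^{n-2}+c^2.
\]
Modulo $\pi$ this is $(x-\theta)^2r$. To locate the two roots $\beta,\beta'$ near $\theta$, note that
\[
c^{-2}f_\bx(x_0+cs)\ \equiv\ r(x_0)s^2+2x_0^ns+1 \pmod c.
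\]
The right side has discriminant $4p_0(x_0)$, of valuation $2$, while $\nu(c)\ge4$. Hensel's lemma gives
\[
\nu(\beta-\beta')=\ell,\qquad \nu(\beta-x_0)\ge\ell-1,\qquad \nu(x_i-\beta)=2.
\]
By \eqref{eq:aff} we may translate everything by a complex number so that the roots of $p_0r$ avoid $\Sigma$. Then $\bx$ is smooth.

Fix $b$ above $x_i$. The function $h$ maps the residue disc of $b$ isometrically onto that of $x_i$. This disc therefore contains exactly two branch points $\alpha,\alpha'$ and no other marked abscissa, and
\[
\nu(\alpha-\alpha')=\ell,\qquad \nu(b-\alpha)=2.
\]
On the annulus $0<\nu(u-\alpha)<\ell$ the right side of \eqref{eq:curve} has an analytic square root $Y(u)$.

Suppose $\sum m_b(P_b-\overline P_b)$ is the divisor of $\varphi$, and put $\chi=\varphi/\overline\varphi$. On the annulus, $\chi(u,Y(u))$ has order $\pm2m_b$ at $b$ and has no other zero or pole. Let $\Phi(t)$ be its Gauss valuation on the circle $\nu(u-\alpha)=t$. By the theory of Newton polygons, $\Phi$ is continuous, with an integer slope $\sigma$ on $(2,\ell)$ and slope $\sigma\pm2m_b$ on $(0,2)$.

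As $t$ tends to $0$ or to $\ell$, we obtain in the limit a valuation on the function field of \eqref{eq:curve} which extends a Gauss valuation of $K(u)$. At both ends the right side of \eqref{eq:curve}, after scaling, reduces to a non-square. At $t=0$ the reduction has simple zeros above the roots of $r$, which exist because $n\ge4$. At $t=\ell$ it has simple zeros at the reductions of $\alpha$ and $\alpha'$. Each of the two extensions is thus unique, hence invariant under $y\mapsto-y$. It follows that $\Phi(0)=\Phi(\ell)=0$, that is, $\sigma\ell\pm4m_b=0$.
\end{proof}

\begin{prop}\label{prop:main}
In each family of \S\ref{sec:fam} there is a dense Zariski open set $V'\subset V$ such that, for every $v\in V'(\C)$, the curve $\X_v$ over $\C(T)$ has no constant part, its monodromy group on $H_1$ is infinite, and the $2k(d+1)$ classes $D_b$ are independent.
\end{prop}

\begin{proof}
Let $\U\subset V\times\PP^1$ be the open set where $\bx$ is defined and smooth. We check the three hypotheses of Lemma \ref{lem:spread}.

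(1) Fix $v\in V$. Let $T\to\infty$ in Family I, and $T\to a_1$ in Family II. Then $x_1\to\infty$, while the other $x_i$ and the finite excluded values stay bounded. By \eqref{eq:aff} and Lemma \ref{lem:limit}, eventually $c_1\neq0$ and $f_\bx$ has $d$ distinct roots, all tending to infinity. So every line $\{v\}\times\PP^1$ meets $\U$.

(2) Every admissible $\bx$, over an algebraically closed field containing $\C$, comes from a point of $V\times\PP^1$. In Family II this holds with $T$ fixed at any $t_0\in\C$ outside $\Sigma$. A relation $\sum m_bD_b=0$ over $\U$ therefore specializes to each configuration of Lemma \ref{lem:node}. Then $\ell\mid4m_b$ for all $b$ and all $\ell\ge5$, so every $m_b$ is zero.

(3) Let $q$ denote a squarefree polynomial whose roots avoid the excluded values. If $w=1$, put $f_*=q^2$ with $\deg q=\lfloor d/2\rfloor$. If $w=e(h(u))$, put
\[
f_*=x^4e(t_0+1/x)\,q^2,\qquad \deg q=d/2-2.
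\]
By Lemma \ref{lem:onto} there is a point $(v_*,T_*)$ at which $\bx$ is admissible and $f_\bx=f_*$, with $T_*=t_0$ in Family II. Keep $v=v_*$ and let $T\to T_*$. The branch points behave as follows.
\begin{itemize}
\item Above each root of $q$ they come together in pairs.
\item If $d$ is odd, one root of $f_\bx$ tends to $\infty$. Its preimages tend in pairs to the double poles of $h$.
\item If $w=e(h(u))$, two branch points tend to each ramified preimage of a root of $e$. One tends to each unramified preimage, which is itself a branch point.
\end{itemize}
So the $2g+2$ branch points converge in pairs to $g+1$ distinct points.

The vanishing cycles $\delta_j$ of these pairs span a Lagrangian subspace $\Lambda$ of $H_1(\,\cdot\,,\Q)$. By the Picard--Lefschetz formula, a power of the monodromy around $T_*$ has the form
\[
\gamma(a)=a+\sum_j N_j\langle a,\delta_j\rangle\delta_j,
\]
with the $N_j$ non-zero and of the same sign. If $\gamma(a)=a$, then $\sum N_j\langle a,\delta_j\rangle^2=0$, so $a\in\Lambda^\perp=\Lambda$. Thus $\gamma$ is unipotent and its fixed space is isotropic.
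\end{proof}

\section{The Curves and Their Ranks}

Since $V(\Q)$ is dense, we may choose $v\in V'(\Q)$. The curve $\X_v$ is then defined over $\Q(T)$, is not isotrivial, and has rank at least $2k(d+1)$. As $D_b\ne0$, the $4k(d+1)$ points $P_b,\overline P_b$ are distinct. It remains to express these numbers in terms of the genus.

\subsection{Ranks (at least) $4g+8$ to $4g+28$}

In Family I there are $kd$ branch points, so $2g+2=kd$, and any $d\ge3$ is allowed. This proves the following.

\begin{thm}\label{thm:dih}
Let $k\in\{2,4,6,8,12\}$. Suppose that $k$ divides $2g+2$ and that $2g+2\ge3k$. Then there is a non-isotrivial hyperelliptic curve of genus $g$ over $\Q(T)$ with no constant part, with rank at least $4g+4+2k$, and with at least $8g+8+4k$ rational points. In particular, rank at least $4g+8$ occurs for every $g\ge2$.
\end{thm}

\subsection{Ranks (at least) $4g+36$ and $4g+60$}

\begin{thm}\label{thm:isog}
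Let $k\in\{1,\dots,10,12,16\}$ and $m\ge2$. There exist non-isotrivial curves over $\Q(T)$ of each of the following kinds.
\begin{enumerate}
\item A double cover of $\PP^1$ of genus $g=km-1$, with no constant part and rank at least $4g+4+2k$.
\item A double cover of $\PP^1$ of genus $g=km+1$, with no constant part and rank at least $4g-4+2k$.
\item A double cover, of genus $g=2km+1$, of a constant elliptic curve $E$. Its Jacobian is isogenous to $E\times B$, where $B$ has trace zero and rank at least $4g-4+4k$.
\end{enumerate}
In each case the number of rational points is at least twice the stated bound. For $k=16$ the three bounds are $4g+36$, $4g+28$ and $4g+60$.
\end{thm}

\begin{proof}
Use Family II with $d=2m$, and choose a rational $v$ lying in $V'$ for both choices of $w$. The curve $\X_1$ with $w=1$ has $2km$ branch points. The curve $\X_2$ with $w=e(h(u))$ has $2km+4$. Both have rank at least $4km+2k$, which gives (1) and (2).

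Let $\X_3$ be the normalized fiber product of $\X_1$ and $E$ over the $u$-line. It is a $(\Z/2\Z)^2$-cover of $\PP^1$ with intermediate curves $E$, $\X_1$ and $\X_2$. Its Jacobian is therefore isogenous over $\Q(T)$ to the product of their Jacobians. Hence its genus is $2km+1$, and the product $B$ of the Jacobians of $\X_1$ and $\X_2$ has rank at least $8km+4k=4g-4+4k$. Above each $b$ there are four rational points of $\X_3$.
\end{proof}

\begin{rek}
By \cite{Si}, each curve in Theorems \ref{thm:dih} and \ref{thm:isog} specializes to infinitely many curves over $\Q$ satisfying the same bounds. They fall into infinitely many isomorphism classes over $\overline\Q$, since the families are not isotrivial.
\end{rek}

\subsection{Prescribing the Abscissae}

\begin{thm}\label{thm:absc}
Let $g\ge1$. For all $(a_1,\dots,a_{4g+6})\in\Q^{4g+6}$ outside a proper Zariski closed set, there is a curve $y^2=F(x,T)$ of genus $g$ over $\Q(T)$, with $\deg_xF=2g+2$, having the following properties. It has rational points $P_i$ with abscissae $a_i$, and the classes $[P_i-\overline P_i]$ are independent. It has no constant part, and its Jacobian has geometric endomorphism ring $\Z$.
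\end{thm}

\begin{proof}
Use Family II with $k=1$, $w=1$ and $d=2g+2$. In the coordinate $x=h(u)$ the curve is
\[
y^2\ =\ (x-T)^d\,f_\bx\!\left(\frac1{x-T}\right),\qquad x_i=\frac1{a_i-T}.
\]
It depends only on the $a_i$, and the image of $V'$ contains a dense open set of tuples $(a_i)$. For rational $a_i$ the points are rational by \eqref{eq:sq}. Proposition \ref{prop:main} now gives everything except the last claim.

By Lemma \ref{lem:onto}, $\U$ dominates the space of squarefree polynomials of degree $d$. The monodromy group of that space is Zariski dense in $\mathrm{Sp}_{2g}$ \cite{AC}. So is the monodromy group of $\U$, which has finite index in it. Over $V'$ the map $\U\to V$ is a fiber bundle, so the monodromy group of $\X_v$ is an infinite normal subgroup of that of $\U$. It is therefore Zariski dense as well. An endomorphism of the Jacobian commutes with a subgroup of finite index, and so is a scalar.
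\end{proof}

For $g=1$ we obtain elliptic curves over $\Q(T)$ of rank at least $10$, in quartic form, with ten general constant abscissae.

\section{Using Functions of Higher Degree}\label{sec:limit}

The gain over $4g$ grows with the degree of $h$. To use one function $h$ for infinitely many genera, we need it to have infinitely many completely split fibers.

\begin{prop}
If $h\in\Q(u)$ has infinitely many fibers consisting of rational points, then $\deg h\le16$.
\end{prop}

\begin{proof}
Let $C$ be the curve of the Galois closure of $\Q(u)/\Q(h)$, and let $\Gamma$ be the Galois group. An unramified fiber of $h$ that splits completely also splits completely in $C$. Thus $C(\Q)$ is infinite, so $C$ is geometrically irreducible and has genus at most one \cite{Fa}.

In genus zero, $\Gamma$ is a finite subgroup of $\mathrm{PGL}_2(\Q)$ and has order at most $12$. In genus one, $\Gamma$ has a subgroup of index at most two consisting of translations by rational torsion points. Hence $|\Gamma|\le32$ by Mazur's theorem \cite{Ma}. Since the $u$-line has genus zero, the subgroup fixing $u$ is non-trivial, and $\deg h\le16$.
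\end{proof}

We do not know whether the difference between the rank and $4g$ is bounded for curves over $\Q(T)$.

\appendix

\section{Specializing the Auxiliary Parameters}

Hilbert's irreducibility theorem is not available on $E^{2n}$. The following standard topological argument takes its place.

\begin{lem}\label{lem:spread}
Let $V$ be a smooth irreducible complex variety and let $\U\subset V\times\PP^1$ be Zariski open. Let $\mathcal J\to\U$ be a non-zero polarized abelian scheme with sections $D_1,\dots,D_r$. Assume that
\begin{enumerate}
\item every fiber $\U_v$ is non-empty;
\item the $D_j$ are independent over $\U$;
\item for some $v_*$, the monodromy group of $\U_{v_*}$ on $H_1$ contains a unipotent element whose fixed space is isotropic.
\end{enumerate}
Then there is a dense Zariski open set $V'$, over which $\U$ is a topological fiber bundle, with the following property. For every $v\in V'$, the abelian variety $J_v$ over $\C(T)$ has trace zero and infinite monodromy, and the $D_j$ are independent in $J_v(\C(T))$.
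\end{lem}

\begin{proof}
Choose $V'$ so that the reduced complement of $\U$ is finite \'etale over $V'$. Then $\U$ is a fiber bundle over $V'$. A loop as in (3) persists for all $v$ near $v_*$, hence for some $v\in V'$, and hence for all $v\in V'$. Its monodromy has infinite order. The homology of the trace of $J_v$ is fixed by monodromy, and the polarization is non-degenerate on it. Being isotropic, it is zero.

Let $\mathbb H$ be the local system of integral first homology groups. The exponential sequence gives a homomorphism
\[
J_v(\C(T))\ \longrightarrow\ H^1(\U_v,\mathbb H).
\]
A point in the kernel has a logarithm over $\U_v$, and so is divisible by every positive integer. Since the trace is zero, $J_v(\C(T))$ is finitely generated by the Lang--N\'eron theorem \cite{LN}. The homomorphism is therefore injective.

By (2), each non-trivial relation among the $D_j$ holds only for $v$ in a proper closed subset of $V'$. There are countably many possible relations, so for some $v$ the $D_j$ are independent, and then so are their cohomology classes. These classes are flat sections of the local system $v\mapsto H^1(\U_v,\mathbb H)$ on the connected space $V'$. Hence they are independent for every $v\in V'$.
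\end{proof}

\end{document}
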